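\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\vip}{\vskip0.15cm}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\newtheorem{theo}{\indent Theorem}
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{defin}[theo]{\indent Definition}

\begin{document}

\title{Trend to equilibrium for a mean-field forest-fire model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coagulation-fragmentation equations proposed by Bressaud and Fournier as a mean-field version of the one-dimensional forest-fire process with ignition rate $1/n$. They described the equilibrium as $n\to\infty$ and left open whether it attracts the solutions. We prove that it does, for every $n>0$ and every initial condition of mass $1$. (I) The total variation distance to equilibrium is at most $C\exp(-\kappa t/n^{1/3})$, with universal constants. (II) For large $n$ there is a lower bound of the same form, and the exact decay rate is equivalent to $\kappa_\infty n^{-1/3}$, where $\kappa_\infty$ is expressed through the Airy function. (III) The critical Galton-Watson law is observed at time $t_n$, whatever the initial condition, if and only if $t_n\gg\log n$, and the Airy profile if and only if $t_n\gg n^{1/3}$. The equations have no detailed balance. The proof rests on a Lyapunov functional built from the burning rate of an atom given its age.
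\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The forest-fire model}
In the forest-fire model of Drossel-Schwabl \cite{ds} on $\zz$, a tree grows at rate $1$ on each empty site and lightning hits each site at rate $1/n$. When a tree is hit, the whole interval of trees around it disappears at once. The regime of interest is that of rare fires, $n\to\infty$, in which the model is expected to display self-organized criticality.

\subsection{The mean-field equations}
Bressaud-Fournier \cite{bf} obtained a closed system by treating neighboring clusters as independent; the case $n=1$ appears in \cite[Section 6]{bfold}. An interval of $k-1$ trees is regarded as a particle made of $k$ atoms. The concentrations $c_k(t)$ of such particles solve the system $(CF_n)$:
\begin{align}
\dot c_1&=-2c_1+\frac1n\sum_{k\geq2}k(k-1)c_k,\label{cf1}\\
\dot c_k&=-\Big(2+\frac{k-1}n\Big)c_k+\frac1{\sum_{l\geq1}c_l}\sum_{i=1}^{k-1}c_ic_{k-i}\qquad(k\geq2),\label{cf2}
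\end{align}
with total mass $\sum_kkc_k=1$. Thus a particle merges at rate $2$ with a uniformly chosen partner, and a particle of mass $k$ burns at rate $(k-1)/n$, which releases its $k$ atoms.

\subsection{Motivation}
The main results of \cite{bf} are static. For each $n\in\nn$ there is a unique equilibrium. As $n\to\infty$, the mass of a typical particle at equilibrium is distributed as the number of leaves of a critical binary Galton-Watson tree. The particle containing a typical atom has a mass of order $n^{2/3}$, with a limit profile given by the zeroes of the Airy function.

To speak of \emph{self-organized} criticality, one needs to know that the dynamics leads to this equilibrium. This is left open in \cite[Section 1.6, (f)]{bf}, and we know of no later result on it, for any $n\in\nn$.

\subsection{Summary of the main results}
We allow $n$ to be any positive real number. The only assumption on the initial condition is that it has mass $1$.

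\vip
(I) Every solution converges to the equilibrium. The total variation distance between the size-biased mass distributions is at most $C\exp(-\kappa t/n^{1/3})$, where $C$ and $\kappa$ depend neither on $n$ nor on the initial condition.

\vip
(II) This is optimal for large $n$: the worst-case distance admits a lower bound of the same form. Moreover its exact exponential decay rate is equivalent to $\kappa_\infty n^{-1/3}$, and we identify $\kappa_\infty$.

\vip
(III) The limit theorems of \cite{bf} remain true when the equilibrium is replaced by an arbitrary solution at time $t_n$. The necessary and sufficient condition is $t_n/\log n\to\infty$ for the Galton-Watson law, and $t_n/n^{1/3}\to\infty$ for the Airy profile.

\subsection{Comments}
(a) Most results on the trend to equilibrium for coagulation-fragmentation equations use the entropy provided by a detailed balance condition, as in Aizenman-Bak \cite{ab}. Without this condition, convergence was proved by Fournier-Mischler \cite{fm} under a smallness assumption, by Degond-Liu-Pego \cite{dlp} for a model of animal groups with binary splitting, and by Bhattacharya-Throm \cite{bt} for small perturbations of constant binary kernels. None of these results covers $(CF_n)$. For very small $n$ we use a contraction argument in the spirit of \cite{fm}.

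\vip
(b) Convergence is not a foregone conclusion when particles shatter into atoms. Pego-Vel\'azquez \cite{pv} proved that Becker-D\"oring equations with atomization may have periodic solutions. Persistent oscillations in other shattering models are reported in \cite{mks,bmk}.

\vip
(c) The idea of the proof is as follows. Rank the atoms by their age, which is the time elapsed since they last burnt. Let $H(t,x)$ be the mean burning rate of the atoms of rank $x\in(0,1]$. Up to a small term due to the initial condition, $H$ and the total concentration $m$ solve a closed system. Stars denoting equilibrium values, we show that
$$
\frac12\int_0^1(H-H_*)^2dx+\frac2n\Big(\frac m{m_*}-1-\log\frac m{m_*}\Big)
$$
is a Lyapunov functional for this system. Of the three cubic terms in its derivative, two cancel, as in the energy identity of the Hunter-Saxton equation \cite{hs}, and the third is nonpositive. The remaining quadratic form is handled by a Hardy identity.

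\vip
(d) We borrow the use of ages from Crane-R\'ath-Yeo \cite{cry}, who derived an autonomous age equation for the forest-fire model of R\'ath-T\'oth \cite{rt} on the complete graph. The dynamics of a tagged atom is described heuristically in \cite[Section 4]{bf}. Bernstein transforms and Pick functions are used for coagulation equations in \cite{mp,dlp}. Lemma \ref{wronsk} is an instance of the classical Wronskian comparison of two Krein strings.

\vip
(e) By (III), the small particles are already critical long before the large ones have reached equilibrium. We do not describe the large particles at times of order exactly $n^{1/3}$, and we do not address the scaling limit of pruned trees discussed in \cite[Section 5]{bf}.

\subsection{Outline of the paper}
The results are stated in Section \ref{sres}. Section \ref{spre} gathers a priori estimates. Points (I), (II) and (III) are proved in Sections \ref{strend}, \ref{srate} and \ref{sdyn} respectively.

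\section{Precise statements of the results}\label{sres}

For sequences $u,v$ indexed by $k\geq1$, we write
$$
m_i(u)=\sum_{k\geq1}k^iu_k,\qquad\|u\|=\sum_{k\geq1}k|u_k|,\qquad(u*v)_k=\sum_{i=1}^{k-1}u_iv_{k-i}.
$$
Let $\cP$ be the set of nonnegative sequences with $m_1(u)=1$, and let $\delta_k$ be the $k$-th unit sequence.

\begin{defin}
Let $n\in(0,\infty)$. A solution to $(CF_n)$ is a map $c:[0,\infty)\to\cP$, with continuous coordinates, that satisfies \eqref{cf2}. An equilibrium is a constant solution.
\end{defin}

Equation \eqref{cf1} then holds for all $t>0$, see Lemma \ref{wp}.

\begin{theo}\label{th1}
(i) For each $n>0$ and each $c(0)\in\cP$, $(CF_n)$ has a unique solution. It has a unique equilibrium $c^{n,*}$.

(ii) There are universal constants $C,\kappa>0$ such that for all $n>0$ and $t\geq0$,
$$
d_n(t):=\sup_{c(0)\in\cP}\ \sum_{k\geq1}k\,|c_k(t)-c^{n,*}_k|\leq C\exp(-\kappa t/n^{1/3}).
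$$
\end{theo}

Let $0>a_1>a_2>\dots$ be the zeroes of the Airy function $\Ai$, and let $a_1'\in(a_1,0)$ be the largest zero of $\Ai'$. The other zeroes of $\Ai'$ are smaller than $a_1$. Consider the entire function
\begin{equation}\label{Delta}
\Delta(\zeta)=\frac1{\Ai(a_1')^2}\int_0^\infty e^{-\zeta q}\Big[\Ai'(q+a_1')^2+q\,\Ai(q+a_1')^2\Big]dq .
\end{equation}

\begin{theo}\label{th2}
There are universal constants $C$ and $n_0$ such that the following holds.

(i) For all $n\geq n_0$ and $t\geq0$, $d_n(t)\geq C^{-1}\exp(-Ct/n^{1/3})$.

(ii) For $n\geq n_0$, the limit $\kappa_n=-\lim_{t\to\infty}t^{-1}\log d_n(t)$ exists, and
$$
\lim_{n\to\infty}n^{1/3}\kappa_n=\kappa_\infty:=-\max\{\re\zeta:\Delta(\zeta)=0\}\in(0,\infty).
$$
\end{theo}

The two limit objects found in \cite{bf} are
$$
p_k=\frac2{4^kk}\binom{2k-2}{k-1},\qquad c_\infty(x)=\frac{e^{|a_1'|x}}{|a_1'|}\sum_{j\geq1}e^{-|a_j|x}.
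$$
We use the following facts from \cite[Theorems 3 and 4]{bf}. First, $\sum_kp_k=1$, $p_1=1/2$ and $2p_k=(p*p)_k$ for $k\geq2$. Second, $xc_\infty(x)dx$ is a probability measure on $(0,\infty)$ and, for $q\geq0$,
\begin{equation}\label{ell}
\ell(q):=\int_0^\infty(1-e^{-qx})c_\infty(x)dx=\frac{-\Ai'(q+a_1')}{|a_1'|\Ai(q+a_1')}.
\end{equation}

\begin{theo}\label{th3}
Let $(t_n)_{n\in\nn}$ be nonnegative. For each $n\in\nn$, let $c^n(t)$ be the solution to $(CF_n)$ started from some $c^n(0)\in\cP$.

(i) The convergence
$$
\lim_{n\to\infty}\sum_{k\geq1}\Big|\frac{c^n_k(t_n)}{m_0(c^n(t_n))}-p_k\Big|=0
$$
holds for every choice of the initial conditions if and only if $t_n/\log n\to\infty$.

(ii) If $t_n/n^{1/3}\to\infty$, then for every choice of the initial conditions,
$$
m_0(c^n(t_n))\sim\frac1{|a_1'|n^{1/3}},\qquad m_2(c^n(t_n))\sim\frac{n^{2/3}}{|a_1'|},
$$
and for every continuous $\phi$ on $[0,\infty)$ bounded by a polynomial,
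\begin{equation}\label{profile}
\lim_{n\to\infty}\sum_{k\geq1}\phi(n^{-2/3}k)\,kc^n_k(t_n)=\int_0^\infty\phi(x)\,xc_\infty(x)dx.
\end{equation}
If $t_n/n^{1/3}\not\to\infty$, then \eqref{profile} fails for some initial conditions and some bounded $\phi$.
\end{theo}

The asymptotics of \cite[Theorems 2, 3 and 4]{bf} are the case $c^n(0)=c^{n,*}$.

\section{Preliminary estimates}\label{spre}

We set
$$\e=1/n,\qquad\gamma=n^{-1/3},$$
and drop the superscript $n$. The letters $C$ and $\kappa$ denote positive universal constants, which may change from line to line.

\subsection{Well-posedness}
Put $Q(c)=c*c/m_0(c)$. Then $Q/2$ maps $\cP$ into $\cP$. Since $\|u*v\|\leq2\|u\|\|v\|$, the map $Q$ is Lipschitz on $\{c\in\cP:m_0(c)\geq b\}$, with a constant depending only on $b>0$.

\begin{lem}\label{wp}
For each $c(0)\in\cP$ there is a unique solution. Its moments are locally bounded on $(0,\infty)$, and on $[0,\infty)$ if they are all finite at $t=0$. It satisfies \eqref{cf1} for $t>0$. Finally, there exists an equilibrium.
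\end{lem}

\begin{proof}
\emph{Step 1.} Let $T_t$ multiply $u_k$ by $e^{-\e(k-1)t}$ for $k\geq2$ and add the lost mass to $u_1$. This is a contraction semigroup for $\|\cdot\|$. It preserves $\cP$, on which it does not decrease $m_0$. Solutions are norm-continuous by Scheff\'e's lemma. They are exactly the continuous $\cP$-valued solutions to
$$
c(t)=e^{-2t}T_tc(0)+\int_0^te^{-2(t-s)}T_{t-s}Q(c(s))ds .
$$
Indeed, this is \eqref{cf2} for the coordinates $k\geq2$, and both sides have mass $1$. The right-hand side always lies in $\cP$ and satisfies $m_0\geq e^{-2t}m_0(c(0))$. Picard iteration thus gives existence and uniqueness on every bounded interval.

\vip
\emph{Step 2.} Fix $j\geq1$ and $b_0\in\{0,1\}$. Put $b=b_0+\e t/j$ and $w_k=k(1+b(k-1))^j$. Then $\dot w_k\leq\e(k-1)w_k$ and $w_{k+l}\leq2(2+b)^j(w_k+w_l)$. By \eqref{cf2}, $W_N=1+\sum_{k=2}^Nw_kc_k$ satisfies $\dot W_N\leq4(2+b)^jW_N$. Gronwall's lemma gives the two claims on moments, with $b_0=0$ and $b_0=1$ respectively. We may then differentiate $c_1=1-\sum_{k\geq2}kc_k$ term by term, which gives \eqref{cf1}.

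\vip
\emph{Step 3.} We adapt the construction of \cite[Section 3]{bf} to real $n$. Define $\alpha_1=1$ and $(2+\e(k-1))\alpha_k=(\alpha*\alpha)_k$ for $k\geq2$. Comparison with the Catalan numbers gives $\alpha_k\leq4^k$. So $\varphi(z)=\sum_k\alpha_kz^k$ has a radius of convergence $z_0>0$, and $\e z\varphi'=\varphi^2-(2-\e)\varphi+2z$. If $\varphi$ were bounded on $[0,z_0)$, then $z_0$ would be finite and this equation would extend $\varphi$ analytically across $z_0$, contradicting Pringsheim's theorem. Hence $\varphi(z)=1$ for some $z\in(0,z_0)$, and $\alpha_kz^{k-1}/\varphi'(z)$ is an equilibrium.
\end{proof}

We fix an equilibrium $c^*$, and a star marks the quantities attached to it. Its uniqueness will follow from the convergence of all solutions to $c^*$.

\subsection{Moments}
Let $X$ take the value $\e(k-1)$ with probability $kc_k(t)$. It is the burning rate of a typical atom. Put
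$$
m=m_0(c(t))\in(0,1],\qquad\mu_j=\E[X^j],\qquad R=\mu_1=\e(m_2(c(t))-1).
$$
For $t>0$ and $\psi$ of polynomial growth, \eqref{cf1}-\eqref{cf2} give
\begin{equation}\label{weak}
\frac d{dt}\sum_k\psi(k)kc_k=\frac2m\sum_{k,l}[\psi(k+l)-\psi(k)]kc_kc_l-\e\sum_k[\psi(k)-\psi(1)](k-1)kc_k .
\end{equation}
In particular,
\begin{gather}
\dot m=R-(1-\e)m-\e\leq R-m,\label{em}\\
\dot R=\frac{2\e}m-\mu_2,\qquad\dot\mu_2=\frac{2\e}m(3R+\e)-\mu_3 .\label{eR}
\end{gather}
For $|z|\leq1$, the functions $F(t,z)=\sum_kc_k(t)z^k$ and $G=m-F$ solve
\begin{align}
(\partial_t+\e z\partial_z)F&=F^2/m-(2-\e)F+Rz,\label{eF}\\
(\partial_t+\e z\partial_z)G&=-G^2/m+\e G+(1-z)R-\e.\label{eG}
\end{align}
For $t>0$ we have $R(t)>0$. Otherwise $m(t)=1$ and $\dot m(t)=-1$, contradicting $m\leq1$. We call a solution \emph{regular} if $R(0)>0$ and all moments of $c(0)$ are finite. Any solution, restarted at a positive time, is regular.

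\begin{lem}\label{mom}
(i) We have $1/m(t)\leq2\sqrt{1+n}$ for $t\geq1/(1+\e)$, and for all $t\geq0$ if $m(0)\geq1/2$.

(ii) If $m\geq b>0$ on $[t_0,t]$, then for all $j\in\nn$,
$$\mu_j(t)^{1/j}\leq\e+\sqrt{j3^j\e/b}+j/(t-t_0).$$
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, $\dot m=-m+\e\sum_k(k-1)^2c_k\geq-m+\e(1-m)^2/m$. As $2(1-m)^2\geq1-2m^2$, we get $\frac d{dt}m^2\geq\e-2(1+\e)m^2$. Point (i) follows by integration.

Next put $y=\mu_j^{1/j}$ and let $X'$ be an independent copy of $X$. By \eqref{weak} and the mean value theorem,
$$
\dot\mu_j\leq\frac{2\e j}m\E[(X+X'+\e)^{j-1}]-\mu_{j+1}\leq\frac{2\e j}b(2y+\e)^{j-1}-y^{j+1}.
$$
Thus $\dot y\leq3^j\e/b-y^2/j$ whenever $y\geq\e$. The bound in (ii) is a strict supersolution which exceeds $\e$ and is infinite at $t_0$.
\end{proof}

We can already treat very frequent fires.

\begin{lem}\label{small}
There is a universal $\e_0\geq1$ such that $\|c(t)-c^*\|\leq7e^{-\e t/2}$ for all $\e\geq\e_0$, all solutions and all $t\geq0$.
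\end{lem}

\begin{proof}
Let $\e\geq1$ and $t\geq t_1=1/(1+\e)$. Then $m,m_*\geq1/3$ by Lemma \ref{mom}. Put $y=\sum_{k\geq2}k|c_k-c_k^*|$. Since the masses agree, $\|c-c^*\|\leq2y$. Hence $\|Q(c)-Q(c^*)\|\leq C_0y$ for a universal $C_0\geq1$. By \eqref{cf2} and Gronwall's lemma, $y(t)\leq2e^{-(\e-C_0)(t-t_1)}$. It suffices to take $\e_0=2C_0$, the claim being trivial for $t\leq t_1$.
\end{proof}

Since $\e\geq\gamma$ when $\e\geq1$, this proves Theorem \ref{th1} for $\e\geq\e_0$. \emph{From now on we assume $\e\leq\e_0$}, so that $\gamma\leq C$ and $\e=\gamma^3\leq C\gamma$.

\begin{lem}\label{apriori}
For every solution and all $t\geq3/\gamma$,
\begin{equation}\label{ap}
m+R\leq C\gamma,\qquad\mu_2+\e\log(1/m)\leq C\gamma^2,\qquad1/m\leq C\e^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $t\geq1/\gamma\geq1/(1+\e)$. Lemma \ref{mom} gives the last bound, whence $\e\log(1/m)\leq C\gamma^2$. Put $W=\mu_2+6\e\log(1/m)$. By \eqref{em}-\eqref{eR} and since $\mu_3\geq\mu_2^{3/2}$,
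$$
\dot W=6\e(1-\e)+8\e^2/m-\mu_3\leq C\gamma^3-\kappa W^{3/2}.
$$
By comparison, $W(t)\leq C\gamma^2+C(t-1/\gamma)^{-2}$. So $R^2\leq\mu_2\leq C\gamma^2$ for $t\geq2/\gamma$. For $t\geq3/\gamma$, \eqref{em} then gives $m\leq e^{-1/\gamma}+C\gamma\leq C\gamma$.
\end{proof}

\subsection{Complete monotonicity}
Given a regular solution, define $\tilde c$ recursively by $\tilde c(0)=0$ and
$$
\frac d{dt}\tilde c_k=-(2+\e(k-1))\tilde c_k+\frac{(\tilde c*\tilde c)_k}m+R\,\mathbf 1_{\{k=1\}},
$$
where $m$ and $R$ are those of $c$. Informally, $\tilde c$ counts the particles all of whose atoms have burnt since time $0$. By induction, $0\leq\tilde c_k\leq c_k$. Subtracting the equations and summing, we find that $\nu=m_0(c-\tilde c)$ satisfies
\begin{equation}\label{enu}
\dot\nu\leq-2\nu+\frac{m^2-(m-\nu)^2}m=-\frac{\nu^2}m .
\end{equation}

\begin{lem}\label{cm}
For each $t>0$ there is a finite measure $\sigma$ on $[0,1]$ such that $\tilde c_k(t)=\int u^{k-1}\sigma(du)$ for all $k\geq1$. The same holds for $c^*$. In particular, these sequences are nonincreasing.
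\end{lem}

\begin{proof}
Let $\tilde F(t,z)=\sum_k\tilde c_k(t)z^k$, which solves \eqref{eF}. By Liu-Pego \cite[Theorem 1]{lp}, it suffices to show that $\tilde F(t,\cdot)$ extends analytically to the upper half-plane and to $(-\infty,1)$, with nonnegative imaginary part on the former and real values on the latter.

For $z\in\cc$, solve on $[0,t]$ the linear system
$$
\dot\alpha=-(2-\e)\alpha+R(s)e^{-\e(t-s)}z\beta,\qquad\dot\beta=-\alpha/m(s),\qquad\alpha(0)=0,\quad\beta(0)=1.
$$
The solution is entire in $z$. For $|z|<1$, \eqref{eF} shows that it is given by $\beta(s)=\exp(-\int_0^s\tilde F(s',e^{-\e(t-s')}z)ds'/m(s'))$ and $\alpha(s)=\beta(s)\tilde F(s,e^{-\e(t-s)}z)$. Thus $\tilde F(t,z)=\alpha(t)/\beta(t)$. Now
$$
\frac d{ds}\im(\alpha\bar\beta)=-(2-\e)\im(\alpha\bar\beta)+R(s)e^{-\e(t-s)}|\beta|^2\,\im z .
$$
So if $\im z>0$, then $\beta(t)\neq0$ and $\im(\alpha(t)/\beta(t))>0$. If $z\leq0$, the system for $(-\alpha,\beta)$ is real and cooperative, so $\beta(t)\geq1$. This proves the first claim.

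For the constant solution $c^*$, \eqref{enu} shows that $\tilde c_k(t)\to c_k^*$ as $t\to\infty$. The second claim follows by weak compactness.
\end{proof}

\begin{lem}\label{equi}
(i) $\kappa\gamma\leq m_*\leq R_*\leq C\gamma$ and $\mu_2^*\leq C\gamma^2$.

(ii) $\mu_2^*\leq\frac94R_*^2+\e R_*$.

(iii) For every integer $j\geq0$, $\sum_k\min(k,j)c_k^*\leq C\gamma\sqrt j$.
\end{lem}

\begin{proof}
Point (i) follows from \eqref{ap}, since $2\e/m_*=\mu_2^*$ and $R_*=m_*+\e(1-m_*)$.

By Lemma \ref{cm}, $s_j=\sum_k\binom kjc^*_k=\int u^{j-1}(1-u)^{-j-1}\sigma(du)$ for $j\geq1$. Hence $s_3^2\leq s_2s_4$. Define $y\geq0$ by $\mu_2^*=R_*(y+\e)$. By \eqref{eR}, $\mu_3^*=\mu_2^*(3R_*+\e)$. Therefore $2\e s_2=R_*$, $6\e^2s_3=R_*y$ and
$$
24\e^3s_4=\mu_3^*-3\e\mu_2^*+2\e^2R_*=3R_*^2(y+\e)-2\e R_*y .
$$
The inequality $s_3^2\leq s_2s_4$ becomes $y^2+\frac32\e y\leq\frac94R_*(y+\e)$. Thus $y\leq\frac94R_*$, which is (ii).

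For $z\in[0,1]$, $G_*-z\partial_zG_*=\sum_k(1+(k-1)z^k)c_k^*\leq1$. So \eqref{eG} gives $G_*(z)^2\leq m_*R_*(1-z)$. For $j\geq1$, the sum in (iii) is at most $2jG_*(e^{-1/j})\leq2\sqrt{jm_*R_*}$.
\end{proof}

\section{Trend to equilibrium}\label{strend}

\subsection{The burning rate given the age}\label{sage}
Consider a regular solution. For $0\leq s\leq t$, put $z_s=e^{-\e(t-s)}$ and, with $F_z=\partial_zF$,
\begin{align*}
\Psi(t,s)&=\exp\Big(-2\int_s^t\frac{G(\sigma,z_\sigma)}{m(\sigma)}d\sigma\Big),&S(t,s)&=F_z(s,z_s)\Psi(t,s),\\
h(t,s)&=2\e\int_s^t\frac{z_\sigma F_z(\sigma,z_\sigma)}{m(\sigma)}d\sigma,&r(t,s)&=\e z_s\frac{F_{zz}(s,z_s)}{F_z(s,z_s)}.
\end{align*}
These have an interpretation, which we will not need. An atom released at time $s$ survives until $t$ with probability $\Psi$, and then burns at mean rate $h$. The fraction of atoms that do not burn during $[s,t]$ is $S$.

Note that $r(t,s)$ is the mean of $X$ under its law at time $s$ tilted by $e^{-(t-s)X}$. So $-\partial_tr$ is the variance of this tilted law, and $0\leq r(t,s)\leq R(s)$.

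\begin{lem}\label{ident}
We have $S(t,t)=1$, $h(t,t)=0$, $\partial_sh<0$ and
\begin{gather}
\partial_sS=R(s)\Psi,\qquad\partial_t\Psi=-h\Psi,\qquad\partial_tS=-(h+r)S,\label{id1}\\
\partial_th=\frac{2\e}{m(t)}-\e h+\int_s^tr(t,\sigma)\,\partial_\sigma h(t,\sigma)d\sigma.\label{id2}
\end{gather}
\end{lem}

\begin{proof}
The first three claims are clear. Differentiating \eqref{eF} gives $(\partial_t+\e z\partial_z)F_z=-2GF_z/m+R$, whence the formula for $\partial_sS$. The other two formulas in \eqref{id1} follow from $\partial_tz_\sigma=-\e z_\sigma$ and $G(t,1)=0$. Finally, $\partial_t[z_\sigma F_z(\sigma,z_\sigma)]=-(\e+r(t,\sigma))z_\sigma F_z(\sigma,z_\sigma)$ and $F_z(t,1)=1$, which gives \eqref{id2}.
\end{proof}

Put $S_0(t)=S(t,0)$ and $J(t)=S_0(t)r(t,0)$. By \eqref{id1}, $S(t,\cdot)$ is an increasing $C^1$ diffeomorphism from $[0,t]$ onto $[S_0,1]$. We define
$$
H(t,S(t,s))=h(t,s),\qquad H(t,x)=h(t,0)\ \text{ for }0\leq x\leq S_0(t),
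$$
and $V(t,x)=\int_0^xH(t,y)dy$. The function $H$ is locally Lipschitz on $[0,\infty)\times[0,1]$, and $C^1$ off the curve $x=S_0(t)$. It is nonincreasing in $x$ and vanishes at $x=1$. Primes will denote derivatives in $x$.

\begin{lem}\label{pde}
We have $R(t)=V(t,1)+J(t)$ and, for $x\neq S_0(t)$,
\begin{equation}\label{eH}
\partial_tH=(V+J)H'+\frac{2\e}m-\e H+\frac{H^2}2+\int_x^1\frac{(V+J)H'}y\,dy .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{id1}, $\partial_s(-\partial_tS)=h\,\partial_sS$ and $-\partial_tS(t,0)=J$. Hence, at $x=S(t,s)$,
\begin{equation}\label{flux}
-\partial_tS=(h+r)S=V+J.
\end{equation}
Taking $s=t$ gives the first claim. Next, $\partial_th=\partial_tH-(V+J)H'$. Insert $r=(V+J)/S-h$ in \eqref{id2} and change variables. This gives \eqref{eH} for $x>S_0$. For $x<S_0$ we have $H'=0$, and \eqref{eH} is \eqref{id2} with $s=0$.
\end{proof}

For the equilibrium, $\Psi_*,S_*,h_*,r_*$ depend only on $a=t-s$, which we let range over $[0,\infty)$. Then $\Psi_*$ and $S_*$ decrease from $1$ to $0$, and $h_*=2G_*(e^{-\e a})/m_*\leq2$. We define $H_*$ on all of $(0,1]$ by $H_*(S_*(a))=h_*(a)$, and $V_*(x)=\int_0^xH_*$. By \eqref{id1},
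$$V_*(S_*(a))=\int_a^\infty h_*R_*\Psi_*=R_*\Psi_*(a)=-\frac{d}{da}S_*(a).$$
Thus \eqref{flux} holds with $J=0$, and $H_*$ is a stationary solution to \eqref{eH} with $J=0$ and $m=m_*$.

\begin{lem}\label{Kb}
Put $K(x)=V_*(x)/x$ and $b(x)=x(K-H_*)'(x)$. Then $K$ is bounded and nonincreasing, and
$$
\max(H_*,R_*)\leq K\leq R_*(1+\log(1/x)),\qquad0\leq b\leq\tfrac54R_*+\e .
$$
\end{lem}

\begin{proof}
Let $x=S_*(a)$ and let $X$ have its equilibrium law. We have just seen that
$$K=h_*+r_*=R_*\Psi_*/S_*=R_*/\E[e^{-aX}].$$
Also $K(1)=R_*$ and $xK'=H_*-K=-r_*\in[-R_*,0]$. The claims on $K$ follow.

Since $dx/da=-xK$, we have $b=-K^{-1}dr_*/da$. Now $-dr_*/da$ is the variance of the tilted law, which is at most its mean square deviation from $R_*$. Hence
$$
0\leq b\leq\frac1K\,\frac{\E[(X-R_*)^2e^{-aX}]}{\E[e^{-aX}]}\leq\frac{\mu_2^*-R_*^2}{R_*},
$$
and we conclude with Lemma \ref{equi}-(ii).
\end{proof}

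\emph{In the rest of this section we restart the solution at time $3/\gamma$}. It is then regular, and \eqref{ap} holds for all $t\geq0$. We put
$$f=V-V_*,\qquad\text{so that}\qquad f'=H-H_*,\quad f(t,0)=0,\quad f'(t,1)=0,$$
and we write $\|\cdot\|_2$ for the norm of $L^2(0,1)$. We first check that the terms coming from the initial condition are small.

\begin{lem}\label{forget}
For $0\leq s\leq t$, $S(t,s)\leq\Psi(t,s)\leq Ce^{-\kappa\gamma(t-s)}$. Moreover,
$$
J+S_0|f'(t,S_0)|\leq C\gamma e^{-\kappa\gamma t},\qquad JK(S_0)h(t,0)\leq C\gamma^3e^{-\kappa\gamma t},
$$
and $\nu(t)\leq C\gamma^2e^{-\kappa\gamma t}$ for $t\geq1/\gamma$.
\end{lem}

\begin{proof}
Use $1-e^{-y}\geq y/(1+y)$, Jensen's inequality and \eqref{ap}. For $a\geq1/\gamma$,
$$
G(\sigma,e^{-\e a})\geq\sum_kkc_k(\sigma)\frac{\e a}{1+\e ka}\geq\frac{\e a}{1+(R(\sigma)+\e)a}\geq\kappa\gamma^2 .
$$
Since $m\leq C\gamma$ and $F_z\leq1$, the first claim follows. By \eqref{eR},
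$$
h(t,0)\leq\int_0^t\frac{2\e}m=R(t)-R(0)+\int_0^t\mu_2\leq C\gamma(1+\gamma t).
$$
We also have $J\leq R(0)S_0\leq C\gamma S_0$ and $H_*(S_0)\leq K(S_0)\leq C\gamma S_0^{-1/2}$. This gives the two displayed bounds.

Finally, \eqref{enu} and $m\leq C\gamma$ imply $\nu(1/\gamma)\leq C\gamma^2$. Put $y(s)=(F-\tilde F)(s,z_s)/z_s$, so that $0\leq y(s)\leq\nu(s)$ and $y(t)=\nu(t)$. By \eqref{eF}, $\dot y=[(F+\tilde F)/m-2]y\leq-2Gy/m$. Hence $\nu(t)\leq\Psi(t,1/\gamma)\nu(1/\gamma)$.
\end{proof}

\subsection{From burning rates to masses}
For a power series in $y$, let $|\cdot|_1$ be the sum of the moduli of its coefficients. This norm is submultiplicative and equals $1$ on probability generating functions.

\begin{lem}\label{wronsk}
(i) For each $t$ there are power series $A_1,A_2$ such that
$$G(t,y)-G_*(y)=(1-y)A_1(y)+\frac{(1-y)^2}{2\e}A_2(y),$$
with $|A_1|_1\leq Ce^{-\kappa\gamma t}$ and $|A_2|_1\leq3\|f'\|_2+C\gamma e^{-\kappa\gamma t}$.

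(ii) We have $|m-m_*|\leq\frac1{2\e}\sqrt{mm_*}\,\|f'\|_2+C\gamma^{-2}e^{-\kappa\gamma t}$.
\end{lem}

\begin{proof}
\emph{Step 1.} Fix $t$ and $|y|<1$. For $s\leq t$, put
\begin{gather*}
B(s)=\frac{F(s,z_s)-F(s,yz_s)}{z_s(1-y)}=\sum_kc_k(s)z_s^{k-1}(1+y+\dots+y^{k-1}),\\
\theta(s)=\exp\Big(-\int_s^t\frac{F(\sigma,z_\sigma)-F(\sigma,yz_\sigma)}{m(\sigma)}d\sigma\Big),\qquad\Theta=\theta\Psi B .
\end{gather*}
As functions of $y$, both $\theta$ (compound Poisson) and $\bar\theta:=\Theta/S=\theta B/F_z$ are probability generating functions. By \eqref{eF},
$$
\partial_sB=\Big[\frac{F(s,z_s)+F(s,yz_s)}m-2\Big]B+R=-B\,\frac{\partial_s(\theta\Psi)}{\theta\Psi}+R .
$$
Thus $\partial_s\Theta=R\theta\Psi=\theta\,\partial_sS$. Also $\partial_s\theta=(1-y)z_s\theta B/m=-\frac{1-y}{2\e}\bar\theta\,\partial_sh$. In the variable $x=S(t,s)\in[S_0,1]$, these relations read
$$
\Theta'=\theta,\qquad\theta'=-\frac{1-y}{2\e}\,\frac{H'}x\,\Theta,\qquad\theta(1)=1,\qquad\Theta(1)=\frac{G(t,y)}{1-y}.
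$$
The same relations hold on $(0,1]$ for the equilibrium.

\vip
\emph{Step 2.} Consequently $(\Theta\theta_*-\Theta_*\theta)'=\frac{1-y}{2\e}f''\,\Theta\Theta_*/x$. Integrating by parts over $[S_0,1]$, we get
$$
\frac{G(t,y)-G_*(y)}{1-y}=A_1+\frac{1-y}{2\e}A_2,
$$
where
$$
A_1=S_0\,(\bar\theta\theta_*-\bar\theta_*\theta)(S_0),\qquad A_2=-S_0\,(f'\bar\theta\bar\theta_*)(S_0)-\int_{S_0}^1f'\Omega\,dx
$$
and $\Omega=(\Theta\Theta_*/x)'=\theta\bar\theta_*+\bar\theta\theta_*-\bar\theta\bar\theta_*$. As $|\Omega|_1\leq3$, point (i) follows from Lemma \ref{forget}.

\vip
\emph{Step 3.} Take $y=0$, so that $G(t,0)=m$. Then $0\leq B\leq F_z$, whence $0\leq\bar\theta\leq\theta\leq1$, and likewise with stars. So $\Omega=\theta\theta_*-(\theta-\bar\theta)(\theta_*-\bar\theta_*)$ lies in $[0,1]$, and $\int_{S_0}^1\Omega^2\leq\int_{S_0}^1\Omega\leq\Theta(1)\Theta_*(1)=mm_*$. The Cauchy-Schwarz inequality gives (ii).
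\end{proof}

\subsection{The Lyapunov functional}
We set
$$
\cE=\frac12\|f'\|_2^2+\Phi,\qquad\Phi=2\e\Big(\frac m{m_*}-1-\log\frac m{m_*}\Big),\qquad D=\frac{2\e(m-m_*)^2}{mm_*}.
$$
By convexity, $0\leq\Phi\leq D$.

\begin{prop}\label{lyap}
Let $\lambda=\frac3{16}R_*+\frac34\e$. For almost every $t$,
\begin{equation}\label{diss}
\dot\cE\leq-\lambda\|f'\|_2^2-(1-\e)D+2JK(S_0)h(t,0)+\frac{2\e J}{m_*}.
\end{equation}
Moreover $\cE(t)\leq C\gamma^2e^{-\kappa\gamma t}$ for all $t\geq0$.
\end{prop}

\begin{proof}
Integrals are over $(0,1)$. They converge because $H,H_*,K$ are bounded and monotone and $f/x$ is bounded. The boundary terms vanish because $V$ and $f$ vanish at $0$ and $f'$ vanishes at $1$.

\vip
\emph{Step 1.} Subtract from \eqref{eH} its stationary version, multiply by $f'$ and integrate. With $P=VH'-V_*H_*'$, Fubini's theorem gives
\begin{align*}
\frac d{dt}\frac{\|f'\|_2^2}2={}&2\e\Big(\frac1m-\frac1{m_*}\Big)f(t,1)-\e\int f'^2+\frac12\int(H+H_*)f'^2\\
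&+\int f'P+\int\frac fxP+J\int\Big(f'+\frac fx\Big)H' .
\end{align*}
We write $P=Vf''+fH_*'$ in the first integral containing $P$, and $P=fH'+V_*f''$ in the second. Integrating by parts,
\begin{align*}
\int f'P&=-\frac12\int Hf'^2+\int H_*'ff',\\
\int\frac fxP&=\int\frac{f^2}xH'-\int Kf'^2-\int K'ff' .
\end{align*}
The terms $\frac12\int Hf'^2$ cancel, and $\int f^2H'/x\leq0$. Next, $f'\geq-K$ and $f/x\geq-K$, while $H'$ is nonpositive, vanishes on $(0,S_0)$ and has integral $-h(t,0)$. We arrive at
\begin{align*}
\frac d{dt}\frac{\|f'\|_2^2}2\leq{}&2\e\Big(\frac1m-\frac1{m_*}\Big)f(t,1)+2JK(S_0)h(t,0)\\
&-\int\Big(\e+K-\frac{H_*}2\Big)f'^2-\int b\,f'\,\frac fx .
\end{align*}

\emph{Step 2.} Since $(f^2/x)'=2ff'/x-f^2/x^2$, we have $\int(f'-f/x)^2=\int f'^2-f(t,1)^2$. Using $-uv\leq(u-v)^2/4$ and Lemma \ref{Kb},
$$
-\int b\,f'\,\frac fx\leq\frac14\Big(\frac54R_*+\e\Big)\|f'\|_2^2 .
$$
Lemma \ref{Kb} also gives $K-H_*/2\geq R_*/2$. Hence the last line of Step 1 is at most $-\lambda\|f'\|_2^2$.

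By \eqref{em} and Lemma \ref{pde}, $\dot m=f(t,1)+J-(1-\e)(m-m_*)$. Therefore
$$
\dot\Phi=2\e\Big(\frac1{m_*}-\frac1m\Big)\big(f(t,1)+J\big)-(1-\e)D .
$$
Adding this to Step 1 proves \eqref{diss}.

\vip
\emph{Step 3.} The last two terms of \eqref{diss} are at most $C\gamma^3e^{-\kappa\gamma t}$, by Lemmas \ref{forget} and \ref{equi}. We claim that
$$
\lambda\|f'\|_2^2+(1-\e)D\geq\frac\lambda3\|f'\|_2^2+\frac D2-C\gamma^3e^{-\kappa\gamma t}.
$$
This is clear if $\e\leq1/2$. If $1/2\leq\e\leq\e_0$, then $\gamma$, $m$ and $m_*$ are bounded below by a universal constant, and Lemma \ref{wronsk}-(ii) gives $D\leq\e^{-1}\|f'\|_2^2+Ce^{-\kappa\gamma t}$. The claim follows because $2\lambda/3\geq\e/2$ and $1-\e+\e^2/2\geq1/2$.

Since $\lambda\geq\kappa\gamma$ and $D\geq\Phi$, we obtain $\dot\cE\leq-\kappa\gamma\cE+C\gamma^3e^{-\kappa\gamma t}$. Finally $H(0,\cdot)=0$, so that $\|f'(0,\cdot)\|_2\leq\|K\|_2\leq C\gamma$. Also $\Phi(0)\leq2\e(m(0)/m_*+\log(1/m(0)))\leq C\gamma^2$ by \eqref{ap}. Gronwall's lemma concludes the proof.
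\end{proof}

It remains to pass to total variation without losing a power of $n$. Monotonicity in $k$ supplies the regularity that this requires.

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{wp}, it suffices to prove $\|c(t)-c^*\|\leq Ce^{-\kappa\gamma t}$ for every solution; this also shows that the equilibrium is unique. Since $\|c(t)-c^*\|\leq2$, the restart at time $3/\gamma$ is harmless and we may assume $t\geq1/\gamma$.

Put $N=\gamma^{-2}$ and $\eta=e^{-\kappa\gamma t}$, with $\kappa$ small enough. By Proposition \ref{lyap} and Lemmas \ref{forget} and \ref{wronsk},
$$|A_1|_1\leq C\eta,\qquad|A_2|_1/\e\leq CN\eta,\qquad\nu\leq C\eta/N.$$
For an integer $l\geq1$, let $\chi(y)=\sum_{i=0}^{2l-2}\chi_iy^i=l^{-2}(1+y+\dots+y^{l-1})^2$. Then $|\chi|_1=1$, $|(1-y)\chi|_1\leq2/l$ and $|(1-y)^2\chi|_1\leq4/l^2$. For a sequence $u$ and $k\geq1$, put $\bar u_k=\sum_i\chi_iu_{k+2l-2-i}$, which is an average of $u_k,\dots,u_{k+2l-2}$. Multiply the identity of Lemma \ref{wronsk}-(i) by $\chi$ and keep the coefficients of degree at least $2l-1$. This gives
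$$
\sum_{k\geq1}\big|\overline{(c^*-c)}_k\big|\leq C\eta\,(1/l+N/l^2).
$$
By Lemma \ref{cm} and since $\tilde c\leq c$, we have $c^*_{k+2l-2}-c_k\leq\overline{(c^*-\tilde c)}_k$. As $\sum_k\overline{(c-\tilde c)}_k\leq\nu$,
$$
\sum_{k\geq1}(c^*_{k+2l-2}-c_k)_+\leq C\eta\,(1/l+N/l^2+1/N).
$$
By Lemma \ref{equi}, $\sum_kk(c_k^*-c^*_{k+2l-2})=\sum_k\min(k,2l-2)c^*_k\leq C\sqrt{(l-1)/N}$. Also $\sum_{k>A}kc_k^*\leq m_2(c^*)/A\leq CN/A$ for any $A>0$. The masses of $c$ and $c^*$ being equal,
$$
\|c-c^*\|=2\sum_kk(c_k^*-c_k)_+\leq C\Big[\sqrt{\frac{l-1}N}+\frac NA+A\eta\Big(\frac1l+\frac N{l^2}+\frac1N\Big)\Big].
$$
With $l=\lceil N\eta^{1/4}\rceil$ and $A=N\eta^{-1/4}$, this is at most $C\eta^{1/8}$.
\end{proof}

We record a by-product. We have $|R-R_*|\leq\|f'\|_2+J\leq C\gamma e^{-\kappa\gamma t}$, and $\frac d{dt}(m-m_*)=R-R_*-(1-\e)(m-m_*)$ with $|m(0)-m_*|\leq C\gamma$. In the original time, it follows that for $n\geq2$ and every solution,
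\begin{equation}\label{mR}
|m(t)/m_*-1|+|R(t)/R_*-1|\leq Ce^{-\kappa\gamma t}\qquad(t\geq3/\gamma).
\end{equation}

\section{The rate of convergence}\label{srate}

\subsection{Rescaling}
In this section $n$ is large. For a sequence $u$ and $q\geq0$, put
$$
g_u(q)=\gamma^{-2}\sum_ku_k(1-e^{-\gamma^2kq}),\qquad w(q)=\gamma^{-2}(1-e^{-\gamma^2q}).
$$
Then $|g_u(q)|\leq q\|u\|$ and $0\leq w(q)\leq q$. We use the time $\tau=\gamma t$ and set $g=g_{c(t)}$, $M=m/\gamma$ and $\rho=R/\gamma$. Equations \eqref{eG} and \eqref{em} become
\begin{equation}\label{eg}
(\partial_\tau-\partial_q)g=-\frac{g^2}M+\gamma^2g+w\rho-1,\qquad\gamma\frac{dM}{d\tau}=\rho-(1-\e)M-\gamma^2.
\end{equation}
We have $0\leq\partial_qg\leq1$ and $|\partial_q^2g|\leq-\partial_q^2g(\tau,0)=\rho+\gamma^2$. By Lemma \ref{equi}, $M_*$ and $\rho_*$ lie in $[\kappa,C]$, and the first three derivatives of $g_*$ are bounded by $C$. We put
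$$U=g_*/M_*,\qquad Y(q)=\exp\Big(\gamma^2q-2\int_0^qU\Big).$$
For integer $n$, the first two limits in the next lemma are in \cite{bf}.

\begin{lem}\label{airy}
As $n\to\infty$, we have $M_*\to1/|a_1'|$ and, locally uniformly, $g_*\to\ell$ and $Y\to Y_\infty:=\Ai(\cdot+a_1')^2/\Ai(a_1')^2$. Also $\rho_*\to1/|a_1'|$. For each $A>0$ there is $C_A$ such that $Y(q)\leq C_Ae^{-Aq}$ for all $q\geq0$ and all large $n$.
\end{lem}

\begin{proof}
By \eqref{eg}, $\rho_*-M_*\to0$. By Ascoli's theorem, any sequence $n\to\infty$ has a subsequence along which $M_*\to M_\infty>0$ and $U\to U_\infty\geq0$ locally uniformly. By \eqref{eg}, $U_\infty'=U_\infty^2-q+1/M_\infty$, and $U_\infty(0)=0$. So $\psi=\exp(-\int_0^qU_\infty)$ is a bounded positive solution to $\psi''=(q-1/M_\infty)\psi$ on $[0,\infty)$, with $\psi'(0)=0$. Being bounded, it is a multiple of $\Ai(q-1/M_\infty)$. The other two properties force $-1/M_\infty=a_1'$. This proves the limits. The last claim holds because $U$ is nonnegative and nondecreasing, and $U_\infty(q)\sim\sqrt q$ as $q\to\infty$.
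\end{proof}

\subsection{The characteristic function}
On any fixed half-plane $\re\zeta\geq-A$, we may define for large $n$
\begin{align*}
\Delta_n(\zeta)&=\int_0^\infty e^{-\zeta q}Y\big[U^2+(1-\e+\gamma\zeta)w\big]dq,\\
Z_\zeta(u)&=\int_0^\infty e^{-\zeta q}Y\big[g_u-m_0(u)w\big]dq .
\end{align*}
The form $Z_\zeta$ is linear and $|Z_\zeta(u)|\leq C_A\|u\|$. For a regular solution, put $u=c-c^*$, $\hat g=g-g_*$, $\hat M=M-M_*$ and $\hat\rho=\rho-\rho_*$.

\begin{lem}\label{lemZ}
We have
\begin{equation}\label{eZ}
\frac d{d\tau}Z_\zeta(u)=\zeta Z_\zeta(u)+\Delta_n(\zeta)\hat M-\int_0^\infty e^{-\zeta q}\,Y\,\frac{(\hat g-U\hat M)^2}M\,dq .
\end{equation}
\end{lem}

\begin{proof}
Since $g^2/M-g_*^2/M_*=2U\hat g-U^2\hat M+(\hat g-U\hat M)^2/M$, \eqref{eg} gives
$$
\partial_\tau(\hat g-\gamma\hat Mw)=Y^{-1}\partial_q(Y\hat g)+\big[U^2+(1-\e)w\big]\hat M-(\hat g-U\hat M)^2/M .
$$
Multiply by $e^{-\zeta q}Y$ and integrate by parts, using $\hat g(\tau,0)=0$ and $\gamma\hat M=m_0(u)$.
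\end{proof}

\begin{lem}\label{zeros}
(i) The function $\Delta$ has a zero $\zeta_\infty$ of maximal real part.

(ii) For large $n$, $\Delta_n$ has a zero $\zeta_n$, and $\zeta_n\to\zeta_\infty$. For each $A$, the zeroes of $\Delta_n$ in $\{\re\zeta\geq-A\}$ have real part at most $\re\zeta_\infty+o(1)$.

(iii) There is $x_0>0$ such that, with $k_n=\lceil x_0\gamma^{-2}\rceil$, $Z_{\zeta_n}(\delta_{k_n}/k_n-c^*)$ has a nonzero limit.
\end{lem}

\begin{proof}
By Lemma \ref{airy}, $\Delta_n\to\Delta$ locally uniformly. At $q=0$ we have $YU^2=(YU^2)'=Yw=0$ and $(Yw)'=1$. The derivatives of $YU^2$ and $Yw$ of order at most $3$ are bounded by $Y$ times a fixed polynomial. Three integrations by parts give, uniformly for $\re\zeta\geq-A$ and $n$ large,
$$
\Delta_n(\zeta)=(1-\e+\gamma\zeta)\big(\zeta^{-2}+O(|\zeta|^{-3})\big).
$$
We used here that $|1-\e+\gamma\zeta|\geq1/2$. So the zeroes of $\Delta_n$ in this half-plane lie in a fixed disc. Letting $n\to\infty$, we see that $\Delta(\zeta)\sim\zeta^{-2}$ at infinity in the half-plane, where $\Delta$ thus has finitely many zeroes.

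The integrand in \eqref{Delta} is $O(e^{|\zeta|q-q^{3/2}})$, so $\Delta$ has finite order. If it had no zero, it would be the exponential of a polynomial by Hadamard's theorem, contradicting $\Delta(\zeta)\sim\zeta^{-2}$ on the positive axis. This proves (i), and (ii) follows from Hurwitz's theorem.

By dominated convergence, the limit in (iii) is
$$\int_0^\infty e^{-\zeta_\infty q}Y_\infty(q)\Big[\frac{1-e^{-x_0q}}{x_0}-\ell(q)\Big]dq.$$
Suppose that it vanishes for all $x_0>0$. Multiplying by $x_0$ and differentiating twice, we find that $q^2e^{-\zeta_\infty q}Y_\infty(q)$ has a zero Laplace transform, which is absurd.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{th2}-(i)]
For $\eta\in(0,1)$, consider the regular solution with $c(0)=(1-\eta)c^*+\eta\,\delta_{k_n}/k_n$.

\vip
\emph{Step 1.} Put $\cN_0=\max_{0\leq j\leq2}\sup_{q\geq0}(1+q)^{-2}|\partial_q^j\hat g|$ and $\cN=\cN_0+|\hat M|$. These are continuous in $\tau$, $\cN(0)\leq C\eta$, and $|\hat\rho|\leq\cN_0$. We argue as long as $\cN\leq M_*/2$. By \eqref{eg},
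$$
(\partial_\tau-\partial_q)\hat g=-\Big[\frac{g+g_*}M-\gamma^2\Big]\hat g+\frac{g_*^2}{MM_*}\hat M+w\hat\rho .
$$
The bracket is at least $-1$, and its first two derivatives in $q$ are bounded by $C$. Thus for $j\leq2$, $\partial_q^j\hat g$ solves a transport equation with the same bracket and a source bounded by $C(1+q)^2\cN$. We integrate along $\sigma\mapsto q+\tau-\sigma$ and use $1+q+\tau-\sigma\leq(1+q)e^{\tau-\sigma}$:
$$
\cN_0(\tau)\leq e^{3\tau}\cN_0(0)+C\int_0^\tau e^{3(\tau-\sigma)}\cN(\sigma)d\sigma .
$$
The second equation of \eqref{eg} gives $|\hat M(\tau)|\leq|\hat M(0)|+2\sup_{[0,\tau]}\cN_0$. By Gronwall's lemma, $\cN(\tau)\leq C\eta e^{C\tau}$. By continuity, this holds on $[0,\tau]$ as soon as $C\eta e^{C\tau}<M_*/2$.

\vip
\emph{Step 2.} Write $Z=Z_{\zeta_n}(u)$. Under the same condition, \eqref{eZ} gives $|dZ/d\tau-\zeta_nZ|\leq C\eta^2e^{C\tau}$. By Lemma \ref{zeros}, $|\zeta_n|\leq C$ and $|Z(0)|\geq\kappa\eta$. Hence $|Z(\tau)|\geq e^{-C\tau}(\kappa\eta-C\eta^2e^{C\tau})$ whenever the last factor is positive. Given $\tau$, choose $\eta=C_1^{-1}e^{-C_1\tau}$ with $C_1$ a large universal constant. We have shown that for all large $n$ and all $t\geq0$, there is a solution with
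\begin{equation}\label{lowZ}
|Z_{\zeta_n}(c(t)-c^*)|\geq C^{-1}e^{-C\gamma t}.
\end{equation}
Since $|Z_{\zeta_n}(u)|\leq C\|u\|$, this ends the proof.
\end{proof}

\subsection{The exact rate}

\begin{proof}[Proof of Theorem \ref{th2}-(ii)]
\emph{Step 1.} Let $\cB$ be the space of complex sequences with $\|u\|<\infty$ and $m_1(u)=0$. Its elements are determined by their coordinates $k\geq2$. The linearized operator $L$, with domain $\{u\in\cB:\sum_kk^2|u_k|<\infty\}$, is
$$
(Lu)_k=-(2+\e(k-1))u_k+\frac{2(c^**u)_k}{m_*}-\frac{m_0(u)(c^**c^*)_k}{m_*^2}+\e m_2(u)\mathbf 1_{\{k=1\}}.
$$
In the coordinates $k\geq2$, it is a bounded perturbation of a diagonal operator whose semigroup is compact for $t>0$. Hence $e^{tL}$ is compact for $t>0$. It follows that the spectrum of $L$ consists of eigenvalues, and that the supremum $\omega$ of their real parts is the growth bound of $e^{tL}$. See \cite[Sections III.1, IV.3 and V.3]{en} for these three facts. Thus $\|e^{tL}\|\geq e^{\omega t}$, and $\|e^{tL}\|=O(e^{\omega't})$ for each $\omega'>\omega$.

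\vip
\emph{Step 2.} We show that $\omega/\gamma\to\re\zeta_\infty$. Take $A=|\zeta_\infty|+1$ and $n$ large, so that $\gamma A<2$. The computation of Lemma \ref{lemZ}, without the quadratic term, gives for $u$ in the domain of $L$ and $\re\zeta\geq-A$
$$
Z_\zeta(Lu-\gamma\zeta u)=\Delta_n(\zeta)\,m_0(u).
$$
The form $Z_{\zeta_n}$ is nonzero on $\cB$ by Lemma \ref{zeros}-(iii), and it vanishes on the range of $L-\gamma\zeta_n$. So $\omega\geq\gamma\,\re\zeta_n$.

Conversely, let $Lu=\gamma\zeta u$ with $u\neq0$ and $\re\zeta\geq-A$. Suppose that $m_0(u)=0$. Since $m_0(Lu)=\e m_2(u)-(1-\e)m_0(u)$, we get $m_2(u)=0$. The first nonzero coordinate $u_k$ then gives $\gamma\zeta=-2-\e(k-1)$, which is impossible. Hence $m_0(u)\neq0$ and $\Delta_n(\zeta)=0$. Lemma \ref{zeros}-(ii) concludes the step.

\vip
\emph{Step 3.} Fix a large $n$ and $\omega'>\omega$, with $\omega'\neq0$, and put $\omega'_+=\max(\omega',0)$. Constants $C',\eta_0,\eta_1$ may now depend on $n$ and $\omega'$. For a solution $c$, the difference $u=c-c^*$ is a mild solution to $\dot u=Lu+O(\|u\|^2)$ as long as $\|u\|\leq m_*/2$. Duhamel's formula and a continuity argument show that if $\|u(0)\|\leq\eta_0e^{-\omega_+'t}$, then
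\begin{equation}\label{boot}
\|u(t)\|\leq C'\|u(0)\|e^{\omega't},\qquad\|u(t)-e^{tL}u(0)\|\leq C'\|u(0)\|^2e^{(\omega'+\omega'_+)t}.
\end{equation}

Put $v^k=\delta_k/k-c^*$. Every $v\in\cB$ equals $\sum_kkv_k\,v^k$. So for each $t$ there is $k$ with $\|e^{tL}v^k\|\geq e^{\omega t}/2$. Take $u(0)=\eta v^k$, with $\eta=\eta_1e^{(\omega-\omega'-\omega'_+)t}$ and $\eta_1$ small. Then $c^*+u(0)\in\cP$, and \eqref{boot} gives $d_n(t)\geq\eta e^{\omega t}/4$. Letting $\omega'$ decrease to $\omega$, we find
$$\liminf_{t\to\infty}t^{-1}\log d_n(t)\geq\min(\omega,0).$$
By Theorem \ref{th1}, this forces $\omega\leq-\kappa\gamma<0$.

Now take $\omega'\in(\omega,0)$. By Theorem \ref{th1}, all solutions satisfy $\|u\|\leq\eta_0$ after some common time. So \eqref{boot} gives $\limsup_tt^{-1}\log d_n(t)\leq\omega'$. Thus $\kappa_n=-\omega$, and Step 2 shows that $\kappa_n/\gamma\to-\re\zeta_\infty=\kappa_\infty\geq\kappa$.
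\end{proof}

\section{Rare fires out of equilibrium}\label{sdyn}

\begin{proof}[Proof of Theorem \ref{th3}-(ii)]
Assume that $\gamma t_n\to\infty$. The equivalents of $m_0$ and $m_2=1+R/\e$ follow from \eqref{mR} and Lemma \ref{airy}. By concavity, $g_*'(q)=\sum_kkc_k^*e^{-\gamma^2kq}$ tends to $\ell'(q)$ for $q>0$. By \eqref{ell}, $\ell'$ is the Laplace transform of $xc_\infty(x)dx$. So \eqref{profile} holds for bounded $\phi$ with $c^*$ in place of $c(t_n)$, and then for $c(t_n)$ by Theorem \ref{th1}.

For large $n$, \eqref{mR} gives $m\geq\kappa\gamma$ on $[t_n-1/\gamma,t_n]$. Lemma \ref{mom}-(ii) then yields $\mu_j(t_n)\leq C_j\gamma^j$ for each $j$. Thus $\sum_k(\gamma^2k)^jkc_k(t_n)$ is bounded in $n$, and \eqref{profile} extends to $\phi$ of polynomial growth.

Assume now that $\gamma t_n$ is bounded along a subsequence. By \eqref{lowZ}, we may choose initial conditions such that $Z_{\zeta_n}(c(t_n)-c^*)$ does not tend to $0$. Suppose that \eqref{profile} held for all bounded $\phi$. Taking $\phi(x)=(1-e^{-qx})/x$, we would have $g_{c(t_n)}\to\ell$ pointwise. We would also have $m(t_n)\to0$, because the limit law has no atom at $0$. Dominated convergence would give $Z_{\zeta_n}(c(t_n)-c^*)\to0$, a contradiction.
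\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}-(i)]
In Steps 1 to 3, limits are taken as $n\to\infty$ and $t/\log n\to\infty$, uniformly in the initial condition. Any such limit holds uniformly on $[t/2,t]$, and this is the interval on which we integrate differential inequalities.

\vip
\emph{Step 1.} We show that $\mu_2/R\to0$. Let $j=\lfloor(\log n)/10\rfloor$, so that $3^j\leq n^{1/9}$. Lemma \ref{mom}, with $t_0=1$ and $1/b=2\sqrt{1+n}$, gives $y:=\mu_j^{1/j}\to0$. Hence $R\to0$, and $m\to0$ by \eqref{em}. Since $m\,m_2(c)\geq1$, we eventually have $R\geq\e(1/m-1)\geq\e$ and $y\leq1$. By H\"older's inequality,
$$
\mu_2/R\leq(\mu_j/R)^{1/(j-1)}\leq y\,n^{1/(j-1)}\to0 .
$$

\emph{Step 2.} We show that $\xi=m/R$ tends to $1$. By \eqref{em}-\eqref{eR},
$$
\dot\xi=1-\frac\e R-\frac{2\e}{R^2}-\Big(1-\e-\frac{\mu_2}R\Big)\xi,\qquad\frac d{dt}\frac{R^2}\e=\frac4\xi-2\,\frac{\mu_2}R\,\frac{R^2}\e .
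$$
By Step 1, eventually $\dot\xi\leq1-\xi/2$ and $\xi(t/2)\leq n$, so that $\xi(t)\leq2+ne^{-t/4}\leq3$. The second equation then gives $\frac d{dt}(R^2/\e)\geq1-o(1)R^2/\e$, whence $R^2/\e\to\infty$. The first equation now reads $\dot\xi=1-\xi+o(1)$, and $\xi\to1$.

\vip
\emph{Step 3.} It follows that $\dot m/m=1/\xi-1+\e-\e/m\to0$. So $\pi_k=c_k/m\in[0,1]$ solves
$$
\dot\pi_k=-(2+o(1))\pi_k+(\pi*\pi)_k+(1+o(1))\mathbf 1_{\{k=1\}}
$$
for each fixed $k$. By induction, $\pi_k\to p_k$ for all $k$. Scheff\'e's lemma shows that the condition $t_n/\log n\to\infty$ is sufficient.

\vip
\emph{Step 4.} Assume that $t_n\leq A\log n$ along a subsequence, with $A\geq1$. We may restart a solution from its state at time $A\log n-t_n$, so it suffices to treat $t_n=A\log n$. Let $\beta=1/(4A)$, $k=1+\lfloor\beta n\rfloor$ and $c(0)=\delta_1/2+\delta_k/(2k)$. For large $n$ this solution is regular, so Lemmas \ref{ident} and \ref{pde} apply from time $0$.

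By Lemma \ref{mom}-(i), $h(t,0)\leq\int_0^t2\e/m=O(n^{-1/2}\log n)$ uniformly on $[0,t_n]$. Hence $0\leq V(t,1)\leq h(t,0)=o(e^{-\beta t})$, and $\Psi(t,0)\to1$ by \eqref{id1}. Therefore, uniformly on $[0,t_n]$,
$$
R(t)=V(t,1)+\Psi(t,0)\frac{\e(k-1)}2e^{-\e(k-1)t}=(1+o(1))\frac\beta2e^{-\beta t}.
$$
Solving $\dot c_1=R-2c_1$ and \eqref{em}, we get $c_1(t_n)\sim R(t_n)/(2-\beta)$ and $m(t_n)\sim R(t_n)/(1-\beta)$. So $c_1(t_n)/m(t_n)$ tends to $(1-\beta)/(2-\beta)$, which differs from $p_1=1/2$.
\end{proof}

\end{document}
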